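# Critical Adsorption in Spherical Geometry beyond Mean-Field Theory: Analytic One-Loop Solution

Claude

*Autonomous unpublished manuscript*

## Abstract

The order-parameter profile of the critical $O(N)$ model in a spherical shell with symmetry-breaking walls is calculated to first order in $\epsilon=4-d$. The result holds for every ratio of the radii and for both parallel and antiparallel surface fields. It is a single convergent sum whose terms are given explicitly by elliptic functions and integrals. The same method yields the one-loop profile around two spheres and between parallel plates, in the latter case also away from the critical temperature. The Fisher-de Gennes correction is recovered with the exponent $4-\epsilon$.

---

A wall that prefers one phase of a critical fluid induces order which decays only as a power of the distance. This critical adsorption belongs to the universality class of the extraordinary, or normal, transition [1]. Gnutzmann and Ritschel [2] found the mean-field (MF) profile between two concentric spheres in $d=4$ and proposed it as the starting point of a perturbative calculation. In this letter we carry out that calculation and obtain the complete $O(\epsilon)$ correction to the profile in *analytic* form.

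On the *physical* side, fluctuation corrections to the profile are well understood for one wall. They were calculated for the half-space by Diehl and Smock [3], the $O(N)$ amplitude is given in [4], and the single sphere follows by conformal mapping [5]. Less is known for two walls. Eisenriegler and Ritschel [6] extended the MF solution to other boundary conditions and to two separate spheres, and this solution is used in work on colloids [7]. For parallel plates Krech [8] obtained the Casimir amplitudes at $T_c$ to one loop, which requires only the spectrum of the fluctuations. The distant-wall correction close to a plate has also been studied in the $\epsilon$-expansion [9,10]. For the profile across the whole gap, however, the analytic results we know of rest on MF theory or on phenomenological local functionals [11,12].

On the *mathematical* side, one has to solve the linearized Emden-Fowler equation with a source built from infinitely many fluctuation modes. We use standard renormalized perturbation theory for the Hamiltonian density $\frac12(\nabla\phi)^2+\frac12\tau_0\phi^2+\frac{g_0}{4!}(\phi^2)^2$. The rescaled order parameter $m=\sqrt{g_0/6}\,\langle\phi_1\rangle$ obeys, to one loop,

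$$\Delta m=\tau_0m+m^3+\frac{g_0}{6}\,m\,[\,3G_2(x,x)+(N-1)G_1(x,x)\,].$$

The longitudinal ($j=2$) and transverse ($j=1$) propagators are $G_j=(-\Delta+M_j^2)^{-1}$, with $M_j^2=\tau+p_jm^2/2$ and $p_j=j(j+1)$. They vanish at the walls. We measure lengths in units of the renormalization length and define their finite parts in $d=4$ by

$$G_j(x,x')=\frac1{4\pi^2\rho^2}+\frac{M_j^2}{8\pi^2}(\ln\rho-1)+\hat G_j(x)+o(1),\qquad \rho=|x-x'|\to0. \tag{1}$$

In dimensional regularization $G_j(x,x)$ differs from $\hat G_j$ by $M_j^2$ times a pole and a constant. The pole is removed by renormalizing $g_0$ and $\tau_0$. The constant only changes the scales of $m$ and $\tau$. At the fixed point $g^*=48\pi^2\epsilon/(N+8)$ we therefore have, up to $O(\epsilon^2)$,

$$\Delta m=\tau m+(1+c\,\epsilon)\,m^3+\frac{8\pi^2\epsilon}{N+8}\,m\,[\,3\hat G_2+(N-1)\hat G_1\,]. \tag{2}$$

The constant $c$ sets the normalization of $m$. We fix it by requiring $m\simeq\pm\sqrt2\,z^{-x_\phi}$ at a small distance $z$ from a wall, where $x_\phi=1-\epsilon/2$. With this convention the profile is universal. Equal and opposite signs at the two walls are denoted by $(+,+)$ and $(+,-)$.

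Consider the shell $R_-<r<R_+$ at $\tau=0$, and put

$$m=r^{-x_\phi}\,[\,u(t)+\epsilon\,u_1(t)\,],\qquad t=\ln\frac r{R_-},\qquad 0<t<\ell=\ln\frac{R_+}{R_-}.$$

With $w=u^2/2$, the MF equation and its first integral are

$$u''=(a+2w)\,u,\qquad u'^2=2w^2+2aw+I/2. \tag{3}$$

For the shell $a=1$, and $I$ is the constant of [2]. We keep $a$ general for later use. The solution is

$$w=\wp(t)-\frac a3,\qquad g_2=\frac{4a^2}3-I,\qquad g_3=\frac{aI}3-\frac{8a^3}{27},$$

where $I$ is such that the real period of $\wp$ equals $\ell$. In the shell, $I<0$ gives the $(+,+)$ profile of [2]. For $I>0$ one has the $(+,-)$ profile of [6], which changes sign at $t=\ell/2$.

Expansion in spherical harmonics gives, for two points at the same radius and at an angle $\vartheta$,

$$G_j=\frac1{2\pi^2r^2}\sum_{n=1}^\infty\frac{n\sin n\vartheta}{\sin\vartheta}\;h_j(t;n^2).$$

Here $h_j(t;\lambda)$ is the diagonal Green function of the Lamé operator $-\partial_t^2+\lambda+V_j$, with $V_j=p_jw$. These operators are strictly positive. For large $n$,

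$$h_j(t;n^2)=\frac1{2n}-\frac{V_j}{4n^3}+\frac{3V_j^2-V_j''}{16n^5}+\dots \tag{4}$$

We use $\sum\sin n\vartheta=\frac12\cot(\vartheta/2)$ and $\sum n^{-2}\sin n\vartheta\simeq\vartheta(1-\ln\vartheta)$. The first two terms of (4) then produce the singular terms of (1), with $\ln\vartheta=\ln\rho-\ln r$. Hence

$$\hat G_j=\frac{S_j-\frac14V_j\ln r}{2\pi^2r^2},\qquad S_j(t)=\sum_{n=1}^\infty\Big[n^2h_j(t;n^2)-\frac n2+\frac{V_j}{4n}\Big]. \tag{5}$$

In (2) the term $\ln r$ cancels against the factor $r^\epsilon$ that the substitution generates in front of $u^3$. What remains is

$$\mathcal Lu_1=-u+c\,u^3+\frac4{N+8}\,u\,[\,3S_2+(N-1)S_1\,],\qquad \mathcal L=\partial_t^2-a-6w. \tag{6}$$

At a distance $s$ from either end of the interval, solutions of $\mathcal Ly=0$ behave as $s^{-2}$ or $s^3$. A term $s^{-2}$ would displace the wall. We therefore call a function *admissible* if it is $o(s^{-2})$ at both ends. Since $-\mathcal L$ is positive, an admissible solution is unique.

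To solve (6) we first need $h_j$, which follows from Hermite's treatment of the Lamé equation [13]. We drop the index $j$ where no confusion can arise. Any product $\Psi$ of two Lamé solutions, in particular $h$, satisfies

$$\Psi'''=4(\lambda+V)\Psi'+2V'\Psi. \tag{7}$$

With $\Lambda=\lambda-4a$, this equation has the polynomial solutions

$$P_1=w+a-\lambda,\qquad P_2=w^2-\frac\Lambda3w+\kappa,\qquad \kappa=\frac I4+\frac{\Lambda(\lambda-a)}9. \tag{8}$$

By (7), the expression

$$Q[\Psi]=P\Psi''-P'\Psi'+[\,P''-4(\lambda+V)P\,]\,\Psi$$

is independent of $t$. The square bracket equals

$$\begin{aligned}&-2w^2+4(\lambda-a)(w+\lambda)+I/2&&(j=1),\\ &-4w^3+2\Lambda w^2-12\kappa w-\Lambda I/6-4\lambda\kappa&&(j=2).\end{aligned}$$

Setting $w=0$ one finds $Q[P_j]=-W_j^2$, where $W_j^2=(\lambda-a)E_j$ and

$$E_1=4\lambda(\lambda-a)+I,\qquad E_2=\tfrac1{81}\,[\,4\Lambda(\lambda-a)+9I\,]\,[\,\lambda\Lambda+3I\,]. \tag{9}$$

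Consequently $\sqrt P\,e^{\pm\theta}$ solve the Lamé equation, with the elliptic integrals

$$\theta(t)=\frac W2\int_0^t\frac{dt'}{P(t')},\qquad\Theta=\theta(\ell).$$

The solutions that vanish at the two walls are $\sqrt P\sinh\theta$ and $\sqrt P\sinh(\Theta-\theta)$. Their Wronskian is $\frac12W\sinh\Theta$, and $Q[Pe^{\pm2\theta}]=0$. Thus

$$h=\frac{2P\,\sinh\theta\,\sinh(\Theta-\theta)}{W\sinh\Theta},\qquad Q[h]=-W\coth\Theta. \tag{10}$$

Zeros of $P$ are bypassed in the complex plane. There $P'^2=W^2$, so another path changes $\theta$ and $\Theta$ by multiples of $i\pi$ and leaves (10) unchanged. The sign of $W$ is immaterial.

The main step is the observation that *the equation $\mathcal Ly=u\,h$ can be integrated in closed form for every $\lambda$*. Let $\Psi$ be any solution of (7). We differentiate, and eliminate $u''$, $u'^2$ and $\Psi'''$ by (3) and (7), using $w'=uu'$. This gives

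$$\begin{aligned}
\mathcal L(u\Psi)&=u\Psi''+2u'\Psi'-4w\,u\Psi,\\
\mathcal L(wu\Psi)&=w\,u\Psi''+6w\,u'\Psi'+(6w^2+8aw+\tfrac32I)\,u\Psi,\\
\mathcal L(u'\Psi')&=2(a+2w)\,u\Psi''+4(\lambda+V)\,u'\Psi'+p\,(4w^2+4aw+I)\,u\Psi.
\end{aligned}$$

For $j=2$ we also need the combinations

$$\begin{aligned}
A_1&=u\Psi''-(4\lambda+20w)\,u\Psi,\\
A_2&=u'\Psi'-(2\lambda+10w)\,u\Psi,\\
A_3&=w\,u\Psi''-4w\,u'\Psi'+(I-4w^2)\,u\Psi.
\end{aligned}$$

The same rules give

$$\begin{aligned}
\mathcal LA_1&=(16\Lambda w-12I)\,u\Psi,\\
\mathcal LA_2&=2(a-\lambda-3w)\,u\Psi''-36w\,u'\Psi'-[\,36w^2-8(\lambda-7a)w+9I\,]\,u\Psi,\\
\mathcal LA_3&=-(6w^2-4\Lambda w+\tfrac32I)\,u\Psi''+8w(3w+\Lambda)\,u'\Psi'+6w(4w^2-I)\,u\Psi.
\end{aligned}$$

Now define

$$\begin{aligned}
K_1[\Psi]&=(\lambda+w)\,u\Psi-\tfrac12u'\Psi',\\
K_2[\Psi]&=-\tfrac1{324}\Big\{[\,9I+2\Lambda(\lambda+2a)\,]A_1+2\Lambda^2A_2+6\Lambda A_3\Big\}.
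\end{aligned} \tag{11}$$

Comparing the coefficients of $u\Psi''$, $u'\Psi'$ and $u\Psi$ with those in $uQ$, we obtain the identity

$$\mathcal LK_j[\Psi]=E_j\,u\Psi-q_j\,Q[\Psi]\,u,\qquad q_1=1,\quad q_2=-\Lambda/9. \tag{12}$$

Because $Q$ is a constant, the problem is reduced to the single source $u$.

To remove this source and to meet the boundary conditions, let

$$\omega(t)=\int_{\ell/2}^tw\,dt'=\omega_0-\zeta(t)-\frac{at}3,\qquad\omega_0=\zeta(\ell/2)+\frac{a\ell}6,$$

where $\zeta$ is the Weierstrass zeta function. Put

$$X_1=u+(t-\ell/2)\,u',\qquad X_2=(w+a)\,u-\omega\,u'.$$

By (3), $\mathcal LX_1=2au$ and $\mathcal LX_2=Iu$. For $t\to0$ these functions behave as $\sqrt2\,t^{-2}$ times $\ell/2$ and $\omega_0$, respectively. Both have the parity of $u$ about $\ell/2$. Hence

$$X=\frac{2\omega_0X_1-\ell X_2}{4a\omega_0-I\ell},\qquad Z=\frac{4aX_2-2IX_1}{4a\omega_0-I\ell} \tag{13}$$

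have the following properties: $X$ is admissible with $\mathcal LX=u$, while $\mathcal LZ=0$ and $Z\simeq\sqrt2\,t^{-2}$.

Near $t=0$ we have $u=\sqrt2\,t^{-1}(1-at^2/6+\dots)$, and (7) gives

$$h_1=\frac t3+O(t^3),\qquad h_2=\frac t5\Big[1-\frac2{21}(\lambda-2a)\,t^2+O(t^4)\Big].$$

For $\Psi=h_2$ the leading terms of $A_1,A_2,A_3$ are then $\sqrt2\,t^{-2}$ times $-4$, $-11/5$ and $-4\Lambda/15$. It follows that $K_j[h_j]=\sqrt2\,b_jt^{-2}+O(1)$, with

$$b_1=\frac12,\qquad b_2=\frac{18I+\Lambda(7\lambda-4a)}{162}.$$

The other wall follows by parity. From (10) and (12), the admissible solution of $\mathcal Ly_j=u\,h_j$ is therefore

$$y_j(t;\lambda)=\frac{K_j[h_j]-q_jW_j\coth\Theta_j\;X-b_jZ}{E_j}. \tag{14}$$

This solution can also be written as an integral over the Green function of $\mathcal L$, so it is continuous in all parameters. Points at which a denominator in (10), (13) or (14) vanishes are thus removable singularities. For instance, $W=0$ for the mode $n=1$, and $W\coth\Theta$ then stands for $2/\int_0^\ell dt/P$.

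Since $\mathcal Lu=-2u^3$, each term of $uS_j$ has now been integrated. The profile in the shell is

$$\boxed{\;m(r)=r^{-x_\phi}\Big\{u+\epsilon\Big[-X-\frac c2\,u+\frac{4\,[\,3U_2+(N-1)U_1\,]}{N+8}\Big]+O(\epsilon^2)\Big\}\;} \tag{15}$$

with $a=1$ and

$$U_j(t)=\sum_{n=1}^\infty\Big[n^2y_j(t;n^2)-\frac n2X-\frac{p_j}{16n}\,u\Big],\qquad c=\ln2-\frac{2(N+11)}{N+8}. \tag{16}$$

It remains to justify the summation and to derive the value of $c$.

The $n$th term of $S_j$ is bounded by $\mathrm{const}/[\,ns^2(1+n^2s^2)\,]$. For $ns\lesssim1$ this follows from $h=O(s)$. For $ns\gtrsim1$ it follows from (4), since the wave reflected from the wall is of relative order $e^{-2ns}$. When one argument of the Green function of $\mathcal L$ is held fixed, that function vanishes as $s^3$ in the other, while $u=O(1/s)$. The $n$th term of $U_j$ is therefore bounded by a multiple of

$$\int_0^\infty\frac{ds}{n(1+n^2s^2)}=\frac\pi{2n^2}.$$

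So (16) converges absolutely at every interior point, and summation and integration may be interchanged. The same bound gives $S_j=O(s^{-2}\ln s)$. Hence $U_j=O(s^{-1}\ln s)$, which is admissible.

For $t\to0$ at fixed $x=nt$, $h_j$ tends to its half-space form $t\,I_\nu(x)K_\nu(x)$, with modified Bessel functions of order $\nu=j+\frac12$. The sum (5) becomes an integral, apart from the harmonic sum $\sum_{n<1/t}n^{-1}\simeq\gamma_E-\ln t$. The integral is the finite part at $\alpha=3$ of

$$\int_0^\infty x^{\alpha-1}I_\nu(x)K_\nu(x)\,dx=\frac{\Gamma(\frac\alpha2)\,\Gamma(\nu+\frac\alpha2)\,\Gamma(\frac{1-\alpha}2)}{4\sqrt\pi\;\Gamma(\nu+1-\frac\alpha2)}.$$

Explicitly, with the step function $H$,

$$\int_0^\infty\!dx\Big[x^2I_\nu K_\nu-\frac x2+\frac{p_j}{4x}H(x-1)\Big]=\frac{p_j}4(\sigma_j-\ln2-\gamma_E),$$

where $\sigma_1=5/4$ and $\sigma_2=23/12$. Thus

$$S_j\simeq\frac{p_j}{4t^2}\,(\sigma_j-\ln2t). \tag{17}$$

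The right-hand side of (6) tends to $u^3(c+\bar\sigma-\ln2t)$, with $\bar\sigma=[9\sigma_2+(N-1)\sigma_1]/(N+8)$. Our normalization requires $u_1\simeq\frac12u\ln t$, for which $\mathcal Lu_1\simeq-u^3(\ln t+\frac34)$. The logarithms agree, and the constants agree if $c=\ln2-\frac34-\bar\sigma$. This is the value given in (16).

The value of $c$ can be tested. Modified minimal subtraction corresponds to $c_0=\ln2-1-\gamma_E$ in (2), so that

$$\langle\phi_1\rangle^2=\frac6{g^*}\,(4\pi e^{-\gamma_E})^{\epsilon/2}\,[\,1+\epsilon(c-c_0)\,]\,m^2.$$

Here $g^*$ must include its two-loop factor $1+3(3N+14)\epsilon/(N+8)^2$. Dividing by the amplitude $\Gamma(d/2-1)/4\pi^{d/2}$ of the bulk correlation function, we find the half-space profile $\mu_0(2z)^{-x_\phi}$ with

$$\mu_0^2=\frac{4(N+8)}\epsilon\Big[1-\frac{N^2+31N+154}{(N+8)^2}\,\epsilon\Big],$$

in agreement with [4].

By conformal invariance [5,6], (15) also gives the profile outside two spheres with radii $R_1,R_2$ and center distance $R_{12}$. Let $x_\pm$ be the two points that are mutually inverse with respect to both spheres. Then

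$$m(x)=\Big[\frac{|x_+-x_-|}{|x-x_+|\,|x-x_-|}\Big]^{x_\phi}(u+\epsilon u_1)(t),\qquad\cosh\ell=\frac{R_{12}^2-R_1^2-R_2^2}{2R_1R_2}. \tag{18}$$

Here $t$ is $\ln(|x-x_-|/|x-x_+|)$, shifted so that it vanishes on the sphere containing $x_-$. The limit $R_2\to\infty$ describes a sphere near a planar wall.

We next ask how the outer wall affects the profile near the inner one. Fisher and de Gennes [14] predicted a relative correction proportional to $z^d$, which was later traced to the stress tensor [10,15]. In MF theory (3) gives the correction $-It^4/40$. To obtain the exponent at $O(\epsilon)$ we need the term $t^3\ln t$ in $u_1$. Introduce the convergent sum

$$\tilde S=\sum_{n=1}^\infty\Big[n^4h-\frac{n^3}2+\frac{nV}4-\frac{3V^2-V''}{16n}\Big].$$

Term by term, (7) implies $2V'S=(4\tilde S+4VS-S'')'$. Since $(u'U'-u''U)'=u'\mathcal LU=w'S$, we obtain

$$p\,(u'U'-u''U)=2\tilde S+2VS-\tfrac12S''+\mathrm{const}. \tag{19}$$

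As in (17), logarithms at small $t$ come from terms proportional to $1/n$, summed up to $n\sim1/t$. By (7), the odd powers of $t$ in $h$ have coefficients polynomial in $n^2$, and the even powers begin with $t^{2j+2}$. Below order $t^4\ln t$, therefore, only the explicit subtractions produce logarithms. The coefficient of $\ln t$ is $-V/4$ in $S$ and $(3V^2-V'')/16$ in $\tilde S$. On the right of (19) it is $-V^2/8+O(t^2)$.

Using $u'^2-uu''=I/2-2w^2$, we find that the coefficient of $\ln t$ in $U$ is $p\,(u/16+\sqrt2\,It^3/320)+O(t^5)$. In $u_1$ it is thus

$$\frac u2+\frac{\sqrt2\,I}{40}\,t^3+O(t^5)$$

for every $N$. This is exactly the logarithm generated by expanding

$$u+\epsilon u_1=\frac{\sqrt2}{(\sinh t)^{x_\phi}}\Big\{1+\Big[-\frac I{40}+O(\epsilon)\Big]\,t^{\,4-\epsilon}+\dots\Big\}. \tag{20}$$

The prefactor is the single-sphere profile, derived below. Thus the Fisher-de Gennes exponent $d$ holds at one loop for a curved wall and any ratio of the radii.

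For parallel plates at a distance $D$ we need not stay at the critical point. Put $t=z$, $\ell=D$ and $a=\tau$, so that (3) is the MF equation of the film. The modes are labeled by the lateral momentum $k$, with $\lambda=\tau+k^2$, and

$$G_j=\frac1{2\pi^2}\int_0^\infty dk\,\frac{k\sin k\rho}\rho\;h_j(z;\tau+k^2).$$

With $k_0=e^{-\gamma_E}$ one has $\int_{k_0}^\infty dk\,\sin(k\rho)/(k^2\rho)\simeq1-\ln\rho$. The definition (1) then gives

$$2\pi^2\hat G_j=\int_0^\infty dk\Big[k^2h_j-\frac k2+\frac{\tau+V_j}{4k}H(k-k_0)\Big].$$

Equation (14) was derived for general $a$, and $c$ is unchanged. The film profile is therefore

$$m(z)=u+\epsilon\Big[-\frac c2\,u+\frac{4\,[\,3U_2+(N-1)U_1\,]}{N+8}\Big]+O(\epsilon^2), \tag{21}$$

where now

$$U_j=\int_0^\infty dk\Big[k^2y_j(z;\tau+k^2)-\frac k2X+\frac{4\tau X-p_ju}{16k}H(k-k_0)\Big].$$

The variable $\tau$ can be eliminated in favor of the bulk correlation length above $T_c$. For this length (2) gives

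$$\xi_+^{-2}=|\tau|\Big[1+\frac{\epsilon\,(N+2)}{2(N+8)}\Big(1+\ln\frac{|\tau|}{4k_0^2}\Big)\Big].$$

Equation (21) requires positive fluctuation operators, which is evident for $\tau\ge0$. For $\tau<0$ and $(+,+)$ walls, $u$ is a positive solution of the transverse equation at $k=0$ and diverges at the walls. The transverse operator is then strictly positive, and so is the larger longitudinal one. For $(+,-)$ walls, $-u'$ plays the same role for the longitudinal operator. Hence (21) holds at any fixed value of $\tau D^2$ for $(+,+)$ walls and all $N$, and for $(+,-)$ walls and $N=1$. For $(+,-)$ walls and $N>1$ it holds at least for $\tau\ge0$. It extends the half-space profiles of [3] to finite thickness.

For $\tau=0$ and $(+,+)$ walls one has $I=-(2K/D)^4$, where $K$ is the complete elliptic integral of modulus $1/\sqrt2$. The leading Fisher-de Gennes term is then $\frac25K^4(z/D)^4$. (Equation (14) of [2] has the coefficient $\frac15$, but Eq. (13) there also gives $\frac25$.)

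Finally, for $I=0$ the outer sphere recedes to infinity and $u=\sqrt2/\sinh t$. In $d=4$ the propagators are now conformal images of those of the half-space. Thus $\hat G_j$ follows from (17) on replacing the distance from the wall by $r\sinh t$, which gives

$$S_j=\tfrac14V_j\,[\,\sigma_j-\ln(2\sinh t)\,].$$

Substitution shows that (6) is then solved by $u_1=\frac12u\ln\sinh t$. To first order in $\epsilon$ this is

$$m=\sqrt2\,\Big(\frac{2R_-}{r^2-R_-^2}\Big)^{x_\phi}, \tag{22}$$

the exact single-sphere profile of Burkhardt and Eisenriegler [5].
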